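\documentclass[10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setkomafont{disposition}{\normalfont}
\setkomafont{section}{\normalfont\scshape}
\renewcommand*{\raggedsection}{\centering}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{introtheorem}{Theorem~\ref{mainthm}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Ttwo}{\mathbb{T}^2}
\newcommand{\solid}{\mathbb{S}^1\times\mathbb{D}^2}
\newcommand{\Otwo}{\mathrm{O}(2)}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Diff}{\mathsf{Diff}}
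\newcommand{\Ch}{\mathsf{Ch}_k}
\newcommand{\Lexf}{\mathsf{Lex}^{\mathsf{f}}}
\newcommand{\Proj}{\mathsf{Proj}\,}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\Hoch}{\int_{\mathbb{L}}^{X\in\Proj\cat{C}}\cat{C}(X,X)}

\begin{document}

\begin{center}
\textbf{\Large The Solid Closed Torus, Divisors on the Circle\\[0.5ex]
and Hochschild Homology}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
M\"uller and Woike showed that the diffeomorphism group of $\solid$ acts on the
Hochschild complex of every self-injective ribbon Grothendieck-Verdier category,
compatibly with the cyclic symmetry. We give a short proof in which this action
comes from a strict one, defined by three formulae.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

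A Hochschild chain of a linear category is a sum of tensors
$f_0\otimes\dots\otimes f_n$ of cyclically composable morphisms. In the geometric
realization, such a tensor becomes a \emph{necklace}: the $f_i$ are beads placed at
points $u_i$ of a circle. Rotating the necklace gives the cyclic symmetry behind the
cyclic homology of Connes and Tsygan \cite{connes,tsygan}. If the category has an
involution, the necklace can also be turned over. This gives the $\Otwo$-action behind
Loday's dihedral homology \cite{loday}.

M\"uller and Woike \cite{mw} found a larger symmetry for the \emph{ribbon
Grothendieck-Verdier categories} of Boyarchenko and Drinfeld \cite{bd}. These are
braided categories with a duality functor $D$ and a balancing $\theta$; examples are
the modules over a ribbon Hopf algebra. Let $\Lexf$ be the bicategory of finite linear
categories and left exact functors over an algebraically closed field $k$. The result
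is the following, see Section~\ref{secgv} for the definitions.

\begin{introtheorem}[{\cite[Theorem~3.6]{mw}}]
For every self-injective ribbon Grothendieck-Verdier category $\cat{C}$ in $\Lexf$, the
cyclic symmetry of the Hochschild complex $\Hoch$ extends to an action of
$\Diff(\solid)$ induced by the duality functor and the balancing.
\end{introtheorem}

As in \cite{mw}, diffeomorphisms preserve the orientation, and actions on chain
complexes are homotopy coherent.

The purpose of this article is to prove the theorem by adding one operation on
necklaces to the two classical ones. A \emph{divisor} on $\Sone=\R/\Z$, i.e.\ a finite
set of points $u_j$ with multiplicities $a_j\in\Z$, inserts the bead $\theta^{a_j}$ at
$u_j$. The same divisor twists the solid torus by
\[
(x,z)\longmapsto\Big(x,\ e^{2\pi\mathrm{i}\sum_j a_j(x-u_j)}\,z\Big)\ .
\]
Thus the group $G$ generated by divisors, rotations and the reflection acts strictly on
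necklaces and on $\solid$. By looking at the boundary torus, one sees that every
homotopy coherent $G$-action extends to $\Diff(\solid)$.

We take from \cite{mw} the idea of letting $\Z^{n+1}$ act on Hochschild $n$-chains by
powers of $\theta$; the realization of these groups also occurs there. We use none of
the results of \cite{mw}, and the argument is simpler in four places:
\begin{itemize}
\item In \cite{mw} the acting group is identified through factorization homology,
non-abelian Poincar\'e duality and a computation of homotopy orbits of a 2-groupoid. The
displayed formula replaces these steps.
\item In \cite{mw} the action is obtained from a Grothendieck construction over the
cyclic category, its paracyclic cover and a finality argument. Here it comes from the
fact that geometric realization preserves products.
\item In \cite{mw} the duality is a homotopy fixed point structure that has to be
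combined coherently with the rest of the action. We make the duality strict at the
outset, so that all compatibilities are equalities.
\item The homotopy type of $\Diff(\solid)$, and with it the theorems of Hatcher, Gramain
and Wajnryb \cite{hatcher,gramain,wajnryb}, is no longer needed.
\end{itemize}

The tools are classical. Necklaces describe the realization of cyclic sets in
\cite{dhk,jones}, and most explicitly in Drinfeld's note \cite{drinfeld}; for
reflections see \cite{loday,saito}. The topological group of divisors goes back to Dold
and Thom \cite{dt}. Making a duality strict by recording a dual with every object is a
standard device in $K$-theory \cite{ww,schlichting}. Among related results, Ayala,
Francis and Howard \cite{afh} construct shear symmetries of iterated Hochschild homology
by factorization homology, and handlebodies of arbitrary genus are treated by means of
modular operads in \cite{giansiracusa,mwansular} and \cite[Section~4.4]{steinebrunner}.

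\section{The diffeomorphism group of \texorpdfstring{$\solid$}{the solid torus} via
divisors}\label{secdiv}

In this section, we define the group $G$ and compare it with $\Diff(\solid)$. We first
fix notation and recall two facts about geometric realization. Spaces are compactly
generated.

For a small category $\cat{P}$, let $W_n$ be the set of words $(f_0,\dots,f_n)$ of
morphisms $f_i:X_{i+1}\to X_i$, where $X_{n+1}=X_0$. These sets form a cyclic set $W$,
the \emph{cyclic bar construction}. The cyclic operator $t$ moves the last letter to the
front, the face $d_i$ for $i<n$ replaces $f_i,f_{i+1}$ by $f_if_{i+1}$, the last face is
$d_n=d_0t$, and the degeneracy $s_i$ inserts an identity after $f_i$. If $\cat{P}$ is
linear, the same formulae on tensors $f_0\otimes\dots\otimes f_n$ define a cyclic vector
space, the \emph{linear cyclic bar construction}. Its chain complex is the Hochschild
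complex of $\cat{P}$.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Geometric realization of simplicial sets preserves finite products, and
the unit $W\to\Sing|W|$ is a weak equivalence \cite[Chapter~I]{gj}.
\item\label{R2} The realization $|W|$ of a cyclic set $W$ is naturally homeomorphic to
the quotient of
\[
\coprod_{n\ge0}W_n\times\{u\in\R^{n+1}\mid u_0\le u_1\le\dots\le u_n\le u_0+1\}
\]
by the following relations, in which $w\in W_n$ and a hat denotes omission:
\begin{align}
[w;u_0,\dots,u_n]&=[d_iw;u_0,\dots,\widehat{u_{i+1}},\dots,u_n]
 \quad\text{if }i<n,\ u_i=u_{i+1}\ ,\label{N1}\\
[s_iw;u_0,\dots,u_{n+1}]&=[w;u_0,\dots,\widehat{u_{i+1}},\dots,u_{n+1}]\ ,\label{N2}\\
[w;u_0,\dots,u_n]&=[tw;u_n-1,u_0,\dots,u_{n-1}]\ .\label{N3}
\end{align}
The simplex belonging to $w$ is $(u_1,\dots,u_n)\mapsto[w;0,u_1,\dots,u_n]$. The
\emph{cyclic symmetry} is the continuous action in which $r\in\Sone=\R/\Z$ adds $r$ to
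all $u_i$. This is the coend formula of \cite[Section~2]{dhk} and
\cite[Section~3]{jones}, in the coordinates of \cite[Section~3]{drinfeld}.
\end{enumerate}
In words, colliding beads are composed, identity beads may be dropped, and positions
live on the circle. By \ref{R1}, any two points of realizations $|W|$ and $|W'|$ can be
written with the same $u$, and a map $\mu:W\times W'\to W''$ of cyclic sets induces the
continuous map
\begin{equation}\label{eqnproduct}
|W|\times|W'|\longrightarrow|W''|\ ,\qquad([w;u],[w';u])\longmapsto[\mu(w,w');u]\ .
\end{equation}

An \emph{involution} of $\cat{P}$ is a contravariant endofunctor $*$ with $**=\id$,
required to be linear if $\cat{P}$ is. On either bar construction it defines the
reversal $\rho(f_0,\dots,f_n)=(f_n^*,\dots,f_0^*)$. We set
\begin{equation}\label{eqnO2}
r\cdot[w;u]=[w;u_0+r,\dots,u_n+r]\ ,\qquad R\cdot[w;u]=[\rho w;-u_n,\dots,-u_0]\ .
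\end{equation}
The second formula respects \eqref{N1}--\eqref{N3}, because on $W_n$ we have
$\rho d_i=d_{n-1-i}\rho$ and $\rho s_i=s_{n-1-i}\rho$ for $i<n$, as well as
$\rho s_n=ts_n\rho$ and $t\rho t=\rho$. Clearly $R^2=\id$, and conjugation by $R$ inverts
rotations. Hence \eqref{eqnO2} is a continuous action of $\Otwo=\Sone\rtimes\Z_2$.

Let $A$ be the cyclic bar construction of the group $\Z$, with the identity as
involution; so $A_n=\Z^{n+1}$. By \eqref{eqnproduct}, addition makes $|A|$ a topological
abelian group, the \emph{group of divisors}, on which $\Otwo$ acts by automorphisms. We
define
\[
G:=|A|\rtimes\Otwo\ .
\]
A divisor $\alpha=[a_0,\dots,a_n;u]$ has a degree and a sum,
\[
\deg\alpha=\sum_j a_j\in\Z\ ,\qquad\sigma(\alpha)=\sum_j a_ju_j\in\Sone\ .
\]
Both respect \eqref{N1}--\eqref{N3}, and both are continuous homomorphisms.

\begin{lemma}\label{lemmadiv}
The map $(\deg,\sigma):|A|\to\Z\times\Sone$ is a homotopy equivalence.
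\end{lemma}

\begin{proof}
Sending $(a_0,\dots,a_n)$ to $(\sum_j a_j;a_1,\dots,a_n)$ is an isomorphism of simplicial
sets $A\cong\Z\times N\Z$, where $N\Z$ is the nerve of $\Z$. Taking $u_0=0$, we see that
our map is the product of $\id_\Z$ with a map $|N\Z|\to\Sone$ that winds the edge
$1\in\Z$ once around the circle. As $|N\Z|$ is a $K(\Z,1)$ whose fundamental group is
generated by this edge, the claim follows.
\end{proof}

Regard $\mathbb{D}^2$ as the unit disk in $\mathbb{C}$, and put
$\varphi_\alpha(x)=\sum_j a_j(x-u_j)=(\deg\alpha)\,x-\sigma(\alpha)\in\Sone$. We let
divisors, rotations and the reflection act on $\solid$ by
\[
\alpha\cdot(x,z)=\big(x,e^{2\pi\mathrm{i}\varphi_\alpha(x)}z\big)\ ,\qquad
r\cdot(x,z)=(x+r,z)\ ,\qquad R\cdot(x,z)=(-x,\bar z)\ .
\]
These diffeomorphisms preserve the orientation. The identities
\[
\varphi_{\alpha+\beta}=\varphi_\alpha+\varphi_\beta\ ,\qquad
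\varphi_{r\cdot\alpha}(x)=\varphi_\alpha(x-r)\ ,\qquad
\varphi_{R\cdot\alpha}(x)=-\varphi_\alpha(-x)
\]
show that they define a continuous homomorphism $\Phi:G\to\Diff(\solid)$. It takes the
divisor $T:=[1;0]$ to the Dehn twist $(x,z)\mapsto(x,e^{2\pi\mathrm{i}x}z)$.

\begin{theorem}\label{thmretract}
There is a pointed map $\Psi:B\Diff(\solid)\to BG$ such that $\Psi\circ B\Phi\simeq\id$
as pointed maps.
\end{theorem}

\begin{proof}
Identify the boundary of $\solid$ with $\Ttwo=\R^2/\Z^2$ by writing
$z=e^{2\pi\mathrm{i}y}$. Let $E$ be the topological monoid of those continuous self-maps
of $\Ttwo$ that act on $H_1(\Ttwo)=\Z^2$ by an element of the group
\[
M=\left\{\pm\begin{pmatrix}1&0\\m&1\end{pmatrix}\ \middle|\ m\in\Z\right\}\ .
\]
A diffeomorphism of $\solid$ acts on $H_1(\Ttwo)$ with determinant one and preserves the
kernel $0\oplus\Z$ of $H_1(\Ttwo)\to H_1(\solid)$. Restriction to the boundary is
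therefore a homomorphism $\partial:\Diff(\solid)\to E$.

We claim that $\partial\Phi:G\to E$ is a homotopy equivalence. By lifting to $\R^2$, each
$f\in E$ can be written uniquely as $f(p)=Lp+f(0)+h(p)$ with $L\in M$ and a continuous
map $h:\Ttwo\to\R^2$ vanishing at $0$. These maps $h$ form a topological vector space, so
$f\mapsto(L,f(0))$ is a homotopy equivalence $E\to M\times\Ttwo$. If $g\in\Otwo$ is the
isometry $x\mapsto\varepsilon x+r$ with $\varepsilon=\pm1$, then
$f=\partial\Phi(\alpha g)$ has
\[
L=\varepsilon\begin{pmatrix}1&0\\ \deg\alpha&1\end{pmatrix}\ ,\qquad
f(0)=\big(r,\ (\deg\alpha)\,r-\sigma(\alpha)\big)\ .
\]
Thus $G\to M\times\Ttwo$ is the map $(\deg,\sigma)\times\id_{\Otwo}$ followed by a
homeomorphism, and Lemma~\ref{lemmadiv} proves the claim. Now let $\Psi$ be $B\partial$
followed by a pointed homotopy inverse of $B(\partial\Phi):BG\to BE$.
\end{proof}

\section{The action on the Hochschild complex of a ribbon Grothendieck-Verdier
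category}\label{secgv}

In this section, we turn the duality into an involution and then let $G$ act. Our
conventions are those of \cite{mw}.

\begin{definition}
A \emph{Grothendieck-Verdier category} consists of a monoidal category $\cat{C}$, an
object $K$, an equivalence $D:\cat{C}\to\cat{C}^\opp$ and bijections
\[
\cat{C}(K,X\otimes Y)\cong\cat{C}(DX,Y)\ ,\qquad b\longmapsto b^\sharp\ ,
\]
natural in $X$ and $Y$. It is \emph{ribbon} if it carries a braiding $c$ and a natural
automorphism $\theta$ of the identity functor, the \emph{balancing}, such that
\[
\theta_I=\id_I\ ,\qquad
\theta_{X\otimes Y}=c_{Y,X}c_{X,Y}(\theta_X\otimes\theta_Y)\ ,\qquad
\theta_{DX}=D\theta_X\ ,
\]
where $I$ is the monoidal unit. An abelian Grothendieck-Verdier category is
\emph{self-injective} if an object is projective if and only if it is injective.
\end{definition}

From the assumption that this structure lives in $\Lexf$ we use only that $\cat{C}$ is a
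$k$-linear abelian category, which we may take to be small, and that $\otimes$ is
bilinear. The notation $\Hoch$ stands for the Hochschild complex of the full subcategory
$\Proj\cat{C}$ of projective objects.

\begin{lemma}\label{lemmastrict}
For a self-injective ribbon Grothendieck-Verdier category $\cat{C}$ in $\Lexf$, there is
a linear category $\cat{P}$ with an involution $*$ and a linear equivalence
$U:\cat{P}\to\Proj\cat{C}$ such that $U\circ *\cong D\circ U$. The balancing, transported
along $U$, satisfies $(\theta_P)^*=\theta_{P^*}$ for all $P\in\cat{P}$.
\end{lemma}

\begin{proof}
For $b:K\to X\otimes Y$, define the transpose
$b^\dagger:=c_{X,Y}(\theta_X\otimes\id)\,b:K\to Y\otimes X$. (This is the pivotal
structure of \cite{bd}; we verify what we need.) Since $K$ and $DI$ represent the same
functor, they are isomorphic, and $\theta_{DI}=D\theta_I=\id$ gives $\theta_K=\id$. By
naturality of $c$ and $\theta$,
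\begin{equation}\label{eqntranspose}
\big((f\otimes g)\,b\big)^\dagger=(g\otimes f)\,b^\dagger\ ,\qquad
b^{\dagger\dagger}=\theta_{X\otimes Y}\,b=b\,\theta_K=b\ .
\end{equation}

Call $b$ \emph{perfect} if $b^\sharp:DX\to Y$ is invertible. Under $\sharp$, the two maps
\begin{align*}
\cat{C}(Y,Z)&\longrightarrow\cat{C}(K,X\otimes Z)\ ,&g&\longmapsto(\id\otimes g)\,b\ ,\\
\cat{C}(X,Z)&\longrightarrow\cat{C}(K,Z\otimes Y)\ ,&f&\longmapsto(f\otimes\id)\,b
\end{align*}
become $g\mapsto g\,b^\sharp$ and $f\mapsto b^\sharp Df$. As $D$ is an equivalence, the
Yoneda Lemma shows that $b$ is perfect if and only if the first map is bijective for all
$Z$, and also if and only if the second one is. By \eqref{eqntranspose}, transposition
identifies the first map for $b$ with the second map for $b^\dagger$. Hence $b^\dagger$ is
perfect whenever $b$ is.

The objects of $\cat{P}$ are the triples $(X,Y,b)$ with $X,Y\in\Proj\cat{C}$ and
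$b:K\to X\otimes Y$ perfect. A morphism $(X,Y,b)\to(X',Y',b')$ is any morphism
$f:X\to X'$. The functor $U:(X,Y,b)\mapsto X$ is fully faithful by definition. It is also
surjective on objects: if $X$ is projective, then $DX$ is injective, hence projective,
and we can take $Y=DX$ and $b^\sharp=\id$.

Set $(X,Y,b)^*:=(Y,X,b^\dagger)$ and
$f^*:=b^\sharp\circ Df\circ(b'^{\,\sharp})^{-1}:Y'\to Y$. This is a contravariant
functor, and the maps $b^\sharp$ form an isomorphism $D\circ U\cong U\circ *$.
Equivalently, $f^*$ is the unique solution of
\[
(f\otimes\id)\,b=(\id\otimes f^*)\,b'\ .
\]
This shows that $*$ is linear. Transposing the equation gives
$(f^*\otimes\id)\,b'^{\,\dagger}=(\id\otimes f)\,b^\dagger$, which says that $f^{**}=f$.
Finally, $(\theta_X)^*=b^\sharp\,\theta_{DX}\,(b^\sharp)^{-1}=\theta_Y$.
\end{proof}

A homotopy coherent action of a topological group $\Gamma$ on a chain complex is a
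functor from $B\Gamma$ to the $\infty$-category $\Ch$ of chain complexes that sends the
base point to this complex. A strict linear action of $\Sing\Gamma$ on a simplicial
vector space gives such a functor: it is a simplicial functor out of the one-object
category $\Sing\Gamma$, and simplicial vector spaces model connective chain complexes by
the Dold-Kan correspondence.

\begin{theorem}\label{mainthm}
For every self-injective ribbon Grothendieck-Verdier category $\cat{C}$ in $\Lexf$, the
cyclic symmetry of the Hochschild complex $\Hoch$ extends to an action of
$\Diff(\solid)$ induced by the duality functor and the balancing.
\end{theorem}

\begin{proof}
Take $\cat{P}$ from Lemma~\ref{lemmastrict}, and let $H$ be its linear cyclic bar
construction. The functor $U$ induces a map of cyclic vector spaces. This map is a
quasi-isomorphism because Hochschild homology is invariant under equivalences of linear
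categories \cite{keller}. So we may work with $H$.

By \eqref{eqnproduct}, the space $|H|$ is a topological vector space over the discrete
field $k$, and the $\Otwo$-action \eqref{eqnO2} on it is linear. Let $a\in A_n$ act
linearly on $H_n$ by
\[
a\cdot(f_0\otimes\dots\otimes f_n):=\theta^{a_0}f_0\otimes\dots\otimes\theta^{a_n}f_n\ .
\]
Naturality of $\theta$ gives $(\theta^pf)(\theta^qf')=\theta^{p+q}ff'$, so this action
commutes with the faces. It plainly commutes with the degeneracies and with $t$. Hence it
is a map of cyclic sets $A\times H\to H$, and \eqref{eqnproduct} yields a continuous
linear action of $|A|$ on $|H|$:
\begin{equation}\label{eqninsert}
[a;u]\cdot[w;u]=[a\cdot w;u]\ .
\end{equation}
By Lemma~\ref{lemmastrict} we have $(\theta^pf)^*=f^*\theta^p=\theta^pf^*$, and so
$\rho(a\cdot w)=\rho a\cdot\rho w$. Comparing \eqref{eqnO2} and \eqref{eqninsert}, we read
off
\[
g\cdot(\alpha\cdot v)=(g\cdot\alpha)\cdot(g\cdot v)\qquad
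\text{for }g\in\Otwo\ ,\ \alpha\in|A|\ ,\ v\in|H|\ .
\]
Therefore $G=|A|\rtimes\Otwo$ acts continuously and linearly on $|H|$, and
$\Sone\subset G$ acts by the cyclic symmetry.

It follows that $\Sing G$ acts linearly on the simplicial vector space $\Sing|H|$. The
unit $H\to\Sing|H|$ is linear, and it is a weak equivalence by \ref{R1}. We obtain an
action $F:BG\to\Ch$ on the Hochschild complex. With $\Psi$ from
Theorem~\ref{thmretract}, the composite
\[
B\Diff(\solid)\xrightarrow{\ \Psi\ }BG\xrightarrow{\ F\ }\Ch
\]
is an action of $\Diff(\solid)$ whose restriction along $\Phi$ is equivalent to $F$. In
particular, the group $\Phi(\Sone)$ of rotations of the first factor acts by the cyclic
symmetry.
\end{proof}

\begin{remark}[Mapping classes]
The roles of the balancing and the duality can be read off on the simplices with $u_0=0$.
By \eqref{N2} we have $T=[1,0,\dots,0;0,u_1,\dots,u_n]$, so the Dehn twist acts by
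\[
f_0\otimes f_1\otimes\dots\otimes f_n\longmapsto
\theta f_0\otimes f_1\otimes\dots\otimes f_n\ .
\]
By \eqref{N3} we have $R\cdot[w;0,u_1,\dots,u_n]=[t\rho w;0,1-u_n,\dots,1-u_1]$, which is
the simplex of $t\rho w$ with its vertices in reverse order. Reversing singular
$n$-simplices and multiplying by $(-1)^{n(n+1)/2}$ is chain homotopic to the identity
\cite[Section~3.2]{hatcherbook}. The homotopy is a signed sum of precompositions with
affine maps, so it also applies to the simplicial vector space $\Sing|H|$. Thus $R$ acts,
up to chain homotopy, by
\[
f_0\otimes f_1\otimes\dots\otimes f_n\longmapsto
(-1)^{n(n+1)/2}\,f_0^*\otimes f_n^*\otimes\dots\otimes f_1^*\ .
\]
These are the two operations described in \cite[Example~3.8]{mw}.
\end{remark}

\begin{remark}[The cyclic symmetry]
We have used the classical definition \ref{R2} of the circle action. One can also define
it on the colimit of a cyclic object in an $\infty$-category \cite[Proposition~B.5]{ns}.
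For cyclic sets, the two definitions agree naturally \cite[Appendix~B]{ns}. They then
agree for cyclic vector spaces too. Indeed, connective chain complexes are the
product-preserving presheaves of spaces on finite-dimensional vector spaces $V$, with
realizations computed objectwise \cite[Sections~5.5.8 and~5.5.9]{htt}, and the
comparison applies to the cyclic sets $\Hom(V,H)$ naturally in $V$. The choice of an
orientation of the circle is immaterial, since $R$ exchanges the two choices.
\end{remark}

\begin{remark}[Scope of the argument]
The proof of Theorem~\ref{mainthm} applies, over any field, to every small linear
category with an involution and a natural automorphism $\theta$ of the identity such that
$(\theta_P)^*=\theta_{P^*}$. It also applies to orientation-preserving homeomorphisms of
$\solid$, since these restrict to elements of $E$ as well. If one does invoke the known
homotopy type $\Ttwo\rtimes M$ of $\Diff(\solid)$ \cite{hatcher,gramain,wajnryb}, then
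$\Phi$ is seen to be a weak equivalence. Our action is then, up to equivalence, the only
one that restricts to the $G$-action \eqref{eqnO2}, \eqref{eqninsert}.
\end{remark}

{\small
\begin{thebibliography}{MW24}
\setlength{\itemsep}{1pt}

\bibitem[AFH21]{afh} D.~Ayala, J.~Francis, A.~Howard. Natural symmetries of secondary
Hochschild homology. arXiv:2111.08798, 2021.

\bibitem[BD13]{bd} M.~Boyarchenko, V.~Drinfeld. A duality formalism in the spirit of
Grothendieck and Verdier. \emph{Quantum Topol.} 4:447--489, 2013.

\bibitem[Con83]{connes} A.~Connes. Cohomologie cyclique et foncteurs $\mathrm{Ext}^n$.
\emph{C. R. Acad. Sci. Paris} 296:953--958, 1983.

\bibitem[DHK85]{dhk} W.~G.~Dwyer, M.~J.~Hopkins, D.~M.~Kan. The homotopy theory of cyclic
sets. \emph{Trans. Amer. Math. Soc.} 291:281--289, 1985.

\bibitem[Dri04]{drinfeld} V.~Drinfeld. On the notion of geometric realization.
\emph{Mosc. Math. J.} 4:619--626, 2004. Corrected version: arXiv:math/0304064.

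\bibitem[DT58]{dt} A.~Dold, R.~Thom. Quasifaserungen und unendliche symmetrische
Produkte. \emph{Ann. of Math.} 67:239--281, 1958.

\bibitem[Gia11]{giansiracusa} J.~Giansiracusa. The framed little 2-discs operad and
diffeomorphisms of handlebodies. \emph{J. Topol.} 4:919--941, 2011.

\bibitem[GJ99]{gj} P.~G.~Goerss, J.~F.~Jardine. \emph{Simplicial Homotopy Theory.}
Birkh\"auser, 1999.

\bibitem[Gra73]{gramain} A.~Gramain. Le type d'homotopie du groupe des diff\'eomorphismes
d'une surface compacte. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 6:53--66, 1973.

\bibitem[Hat76]{hatcher} A.~Hatcher. Homeomorphisms of sufficiently large
$P^2$-irreducible 3-manifolds. \emph{Topology} 15:343--347, 1976.

\bibitem[Hat02]{hatcherbook} A.~Hatcher. \emph{Algebraic Topology.} Cambridge University
Press, 2002.

\bibitem[Jon87]{jones} J.~D.~S.~Jones. Cyclic homology and equivariant homology.
\emph{Invent. Math.} 87:403--423, 1987.

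\bibitem[Kel99]{keller} B.~Keller. On the cyclic homology of exact categories.
\emph{J. Pure Appl. Algebra} 136:1--56, 1999.

\bibitem[Lod87]{loday} J.-L.~Loday. Homologies di\'edrale et quaternionique.
\emph{Adv. Math.} 66:119--148, 1987.

\bibitem[Lur09]{htt} J.~Lurie. \emph{Higher Topos Theory.} Princeton University Press,
2009.

\bibitem[MW23]{mw} L.~M\"uller, L.~Woike. The diffeomorphism group of the solid closed
torus and Hochschild homology. \emph{Proc. Amer. Math. Soc.} 151, 2023. arXiv:2201.03920.

\bibitem[MW24]{mwansular} L.~M\"uller, L.~Woike. Classification of consistent systems of
handlebody group representations. \emph{Int. Math. Res. Not.}, 2024. arXiv:2201.07542.

\bibitem[NS18]{ns} T.~Nikolaus, P.~Scholze. On topological cyclic homology.
\emph{Acta Math.} 221:203--409, 2018.

\bibitem[Sai13]{saito} S.~Saito. On the geometric realization and subdivisions of
dihedral sets. \emph{Algebr. Geom. Topol.} 13:1071--1087, 2013.

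\bibitem[Sch10]{schlichting} M.~Schlichting. The Mayer-Vietoris principle for
Grothendieck-Witt groups of schemes. \emph{Invent. Math.} 179:349--433, 2010.

\bibitem[Ste25]{steinebrunner} J.~Steinebrunner. 2-dimensional TFTs via modular
$\infty$-operads. Lecture notes, arXiv:2506.22104, 2025.

\bibitem[Tsy83]{tsygan} B.~Tsygan. The homology of matrix Lie algebras over rings and the
Hochschild homology. \emph{Russian Math. Surveys} 38(2):198--199, 1983.

\bibitem[WW98]{ww} M.~Weiss, B.~Williams. Duality in Waldhausen categories.
\emph{Forum Math.} 10:533--603, 1998.

\end{thebibliography}}

\end{document}
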